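\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{convention}[thm]{Convention}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Supertropical Gram matrices of rank three]
{Supertropical Gram Matrices of Rank Three\\ and Tropical Bases of Symmetric Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $4\times4$ minors of a symmetric $n\times n$ matrix form a
tropical basis if and only if $n\le7$. This refutes a conjecture of Zwick, who
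expected the bound $n\le 12$. It also completes the answer to the question of
Chan, Jensen and Rubei as to which minors of symmetric matrices are tropical
bases.

We treat the question as one about vectors in a ternary quadratic space, where
pairs of vectors have Cauchy--Schwarz ratios in the sense of Izhakian,
Knebusch and Rowen. If no pair satisfies the strict Cauchy--Schwarz inequality,
then the principal minors suffice, for every $n$. The pairs which do satisfy it
impose orthogonality relations over the residue field. For at most seven vectors
these relations can always be solved and lifted, while for eight they can be
contradictory.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section*{Introduction}

Let $K$ be the field of generalized power series with complex coefficients and
real exponents. It is algebraically closed and henselian, and its
non-archimedean absolute value takes every value in $\mathbb R_{\ge0}$. Let $b$
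be the standard symmetric bilinear form on $K^3$. We call a real symmetric
$n\times n$ matrix $A=(a_{ij})$ \textbf{liftable}, if there are vectors
$x_1,\dots,x_n\in K^3$ with
\begin{equation}\label{eq:lift}
|b(x_i,x_j)|=a_{ij}\qquad\text{for all } i,j.
\end{equation}
Such a family is a \textbf{lift} of $A$. Equivalently, $A$ is the entrywise
absolute value of a symmetric matrix over $K$ of rank at most $3$.

For nonnegative reals $a_1,\dots,a_m$ with maximum $M$ we put
\begin{equation}\label{eq:sum}
\langle a_1,\dots,a_m\rangle:=
\begin{cases}
\{M\}&\text{if the maximum is attained once},\\
[0,M]&\text{otherwise}.
\end{cases}
\end{equation}
This is the set of all values $|y_1+\dots+y_m|$ with $|y_i|=a_i$. It is our way
of writing a supertropical sum, and we call it \textbf{tangible} in the first
case and \textbf{ghost} in the second. A minor of the symmetric matrix
$(X_{ij})$ of indeterminates is \textbf{ghost at} $A$, if the values at $A$ of
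its distinct monomials have a ghost sum. A liftable matrix clearly satisfies
\begin{equation}\tag{S}\label{S}
\text{all $4\times 4$ minors are ghost at $A$.}
\end{equation}
The $4\times4$ minors are a \textbf{tropical basis}, if conversely every
symmetric $A$ with positive entries which satisfies \eqref{S} is liftable. The
definition for $r\times r$ minors is analogous. After taking logarithms this is
the usual notion, and it does not change if $K$ is replaced by the field of
Puiseux series, cf.\ \cite[\S3.2]{MS}.

For matrices without symmetry, the study of such tropical bases goes back to
Develin, Santos and Sturmfels \cite{DSS}. Chan, Jensen and Rubei \cite{CJR}
settled the $4\times4$ minors of a $5\times n$ matrix, and Shitov \cite{Sh}
obtained the complete classification. In the introduction of \cite{CJR} the same
classification is asked for symmetric matrices. Zwick \cite[Theorem~1]{Z1} proved
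that the $r\times r$ minors of a symmetric $n\times n$ matrix are a tropical basis
for $r\in\{2,3,n\}$, and that they are not for $4<r<n$ or for $r=4$, $n\ge13$. In
\cite{Z2} he proved that they are one for $r=4$, $n=5$, and conjectured the same
in all remaining cases, that is, for $r=4$ and $6\le n\le12$. We decide these
cases.

\begin{thm*}
The $4\times4$ minors of a symmetric $n\times n$ matrix are a tropical basis iff
$n\le7$. Consequently, for $2\le r\le n$ the $r\times r$ minors are a tropical
basis iff $r\le 3$, or $r=n$, or $r=4$ and $n\le7$.
\end{thm*}

Section~\ref{sec:1} draws on the ``tropical trigonometry'' of Izhakian, Knebusch and
Rowen \cite{IKR}. They measure a pair of vectors by its \textbf{CS-ratio}, which
in our setting is
\begin{equation}\label{eq:CS}
\CS(i,j):=\frac{a_{ij}^2}{a_{ii}a_{jj}} .
\end{equation}
The pair is \textbf{excessive} if $\CS(i,j)>1$, and it is \textbf{CS} if
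$\CS(i,j)<1$. By \cite[\S1]{IKR} the cross term of an excessive pair is rigid,
while the supertropical quadratic form does not see the cross term of a CS pair.
The same dichotomy appears in lifting. For an excessive pair, the value
$|b(x_i,x_j)|$ is forced by the coarse position of the two vectors. For a CS pair
it has to be produced by a cancellation.

In \S\ref{sec:1} we show that matrices without CS pairs cause no trouble,
whatever their size. In \S\ref{sec:2} we give a matrix of size $8$ which
satisfies \eqref{S} and is not liftable; two CS pairs are enough for this. The
device of using a configuration which exists only in another characteristic is
taken from \cite{DSS}.

The remaining sections deal with $n\le7$. In \S\ref{sec:3} we record the required
cancellations in a graph, and represent this graph by orthogonality in $\C^3$.
(Patterns of entries of a rescaled matrix also play a central role in \cite{Sh}.)
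The difficulty is that indices with the same neighbours may be forced to have the
same residue vector. In \S\ref{sec:4} and \S\ref{sec:5} we handle classes of two
such indices, and in \S\ref{sec:6} we reduce bigger classes to this situation,
using the theorem of \cite{CJR}. No computer calculation is made. The parallel
question of \cite{CJR} about Hankel matrices is not addressed.

\begin{notation}
$\cO$ denotes the valuation ring of $K$ and $\fm$ its maximal ideal. A bar
denotes reduction to $\cO/\fm=\C$. A \textbf{general} element of a given absolute
value is one whose leading coefficient is general. To \textbf{rescale} $A$ means
to replace $a_{ij}$ by $s_is_ja_{ij}$ with $s_i>0$. This affects neither
\eqref{S}, nor liftability, nor the CS-ratios. Unless stated otherwise, $A$ is
symmetric with positive entries.
\end{notation}

\section{Matrices without CS pairs}\label{sec:1}

We begin with two elementary facts. A bijection from the rows to the columns of
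a minor of $(X_{ij})$ can be drawn as a union of directed paths and cycles, and
its monomial records the undirected graph. The directions of the paths are
forced, and reversing a cycle does not change the sign. Hence \emph{every
bijection contributes a monomial, and the coefficients of a $4\times4$ minor are
$\pm1$ or $\pm2$}. In particular, \eqref{S} implies that in each $4\times4$
submatrix of $A$ at least two bijections have maximal product.

Secondly, over a field of characteristic $\ne2$ the binary quadratic forms carry
a nondegenerate symmetric bilinear form, given on products of linear forms by
\begin{equation}\label{eq:binary}
b(\xi\xi',\zeta\zeta')=[\xi,\zeta][\xi',\zeta']+[\xi,\zeta'][\xi',\zeta],
\end{equation}
where brackets denote determinants. The two summands satisfy
\begin{equation}\label{eq:pl}
[\xi,\zeta][\xi',\zeta']-[\xi,\zeta'][\xi',\zeta]=[\xi,\xi'][\zeta,\zeta'].
\end{equation}
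Over $K$ or $\C$ this space is isometric to the standard one, and its isotropic
vectors are the squares.

We use the following theorem of Hirai.

\begin{thm}[\cite{Hi}]\label{thm:hirai}
Let $(d_{ij})$ be a nonnegative symmetric matrix with zero diagonal. There are
subtrees $T_i$ of a finite tree with positive edge lengths such that
$d_{ij}=\dist(T_i,T_j)$, iff for all $i,j,k,l$ the sum $d_{ij}+d_{kl}$ is at most
the maximum of
\[
d_{ik}+d_{jl},\qquad d_{il}+d_{jk},\qquad d_{ij},\qquad d_{kl},
\]
and the four numbers $\frac12(d_{pq}+d_{qr}+d_{rp})$, where $p,q,r$ are three of
$i,j,k,l$.
\end{thm}

\begin{thm}\label{thm:noCS}
Let $n$ be arbitrary. Assume that $A$ has no CS pair and that all principal
$4\times4$ minors are ghost at $A$. Then $A$ is liftable.
\end{thm}

\begin{proof}
Rescale so that all $a_{ii}=1$, and put $d_{ij}:=\log a_{ij}\ge0$. Hirai's
inequality is trivial if two of the indices coincide. If it failed for distinct
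$i,j,k,l$, then $X_{ij}^2X_{kl}^2$ would be the only dominant monomial of the
principal minor on these indices. Thus we have subtrees $T_i$ as in
Theorem~\ref{thm:hirai}. We choose them with as few vertices as possible.

We claim that each $T_i$ is a path, possibly a single vertex. Suppose that $T_i$
has three leaves. By minimality, each of them is the unique point of $T_i$
nearest to some other subtree. Call these subtrees $T_j,T_k,T_l$, and let
$\lambda_j,\lambda_k,\lambda_l>0$ be the legs of the tripod spanned by the three
leaves. Then $d_{jk}=d_{ij}+d_{ik}+\lambda_j+\lambda_k$, and likewise for the other
two pairs. Rescale each $p\in\{j,k,l\}$ by $\exp(-d_{ip}-\lambda_p)$. Among the
entries on $i,j,k,l$ we then have $a_{ii}=a_{jk}=a_{kl}=a_{jl}=1$, and all others
are $<1$. So $X_{ii}X_{jk}X_{kl}X_{jl}$ is the only dominant monomial, a
contradiction.

Attach new leaves $i,i'$ at the two ends of $T_i$, and extend $T_i$ to the path
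joining them. The liftable matrices form a closed set, being a tropical variety.
By inserting short edges we may therefore assume that all vertices have degree at
most~$3$. Two of the paths are then disjoint or share an edge. By the description
of the tropical Grassmannian of lines \cite{SS}, there are linear forms $\xi_p$
over $K$, one for each new leaf, with $|[\xi_p,\xi_q]|=\exp(\frac12\dist(p,q))$.
Put
\[
x_i:=\xi_i\xi_{i'}/[\xi_i,\xi_{i'}].
\]
Then $|b(x_i,x_i)|=1$. For $i\ne j$, equations \eqref{eq:binary} and
\eqref{eq:pl} give $b(x_i,x_j)=\alpha+\beta$ with $\alpha-\beta=1$. If $T_i$ and
$T_j$ share an edge, one of $|\alpha|,|\beta|$ is $1$ and the other is smaller. If
they are disjoint, then $|\alpha|=|\beta|=\exp d_{ij}>1$ and
$\alpha+\beta=2\alpha-1$. In both cases $|b(x_i,x_j)|=a_{ij}$.
\end{proof}

\section{Eight vectors: An example}\label{sec:2}

\begin{thm}\label{thm:eight}
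Let $A$ be any symmetric matrix of the shape
\[
\begin{pmatrix}
*&1&1&1&*&1&1&*\\
1&*&1&1&*&*&1&1\\
1&1&*&1&1&*&*&1\\
1&1&1&*&1&1&*&*\\
{*}&*&1&1&1&1&*&1\\
1&*&*&1&1&1&1&*\\
1&1&*&*&*&1&1&1\\
{*}&1&1&*&1&*&1&1
\end{pmatrix},
\]
where the stars are numbers in $(0,1)$. Then $A$ satisfies \eqref{S} but is not
liftable. For no $n\ge8$ are the $4\times4$ minors a tropical basis.
\end{thm}

\begin{proof}
a) Let $\xi_1,\dots,\xi_4$ be pairwise independent linear forms over
$\mathbb F_3$. Consider the eight vectors
\begin{equation}\label{eq:eight}
\xi_1^2,\quad \xi_2^2,\quad \xi_3^2,\quad \xi_4^2,\quad
\xi_1\xi_2,\quad \xi_2\xi_3,\quad \xi_3\xi_4,\quad \xi_4\xi_1 .
\end{equation}
For four distinct forms, the two summands in \eqref{eq:binary} are distinct
elements of $\mathbb F_3^*$ by \eqref{eq:pl}, so their sum is zero. The other
products are read off directly from \eqref{eq:binary}. We find that the Gram
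matrix $Y$ of \eqref{eq:eight} vanishes exactly at the stars.

Each row of $A$ has three stars, and two rows have at most one in common. By
K\"onig's theorem every $4\times4$ submatrix has a bijection avoiding the stars.
Thus every $4\times4$ minor has a monomial which is nonzero at $Y$. The minor
vanishes at $Y$ and its coefficients are prime to $3$, so it has a second such
monomial. Both have the maximal value $1$ at $A$. This proves \eqref{S}.

b) Suppose that $A$ is liftable. Reducing the Gram matrix of a lift, we obtain a
complex symmetric matrix of rank at most $3$ which vanishes exactly at the stars.
It is the Gram matrix of eight nonzero binary forms over $\C$. The first four are
isotropic and pairwise not orthogonal, hence are the squares of pairwise
independent forms $\xi_i$. Each of the last four is orthogonal to two of these
squares. So up to scalars the vectors are again given by \eqref{eq:eight}. Put
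$\alpha:=[\xi_1,\xi_3][\xi_2,\xi_4]$ and $\beta:=[\xi_1,\xi_4][\xi_2,\xi_3]$. The
star at $(5,7)$ gives $\alpha+\beta=0$. The star at $(6,8)$ gives
$\alpha+[\xi_1,\xi_2][\xi_3,\xi_4]=0$, that is, $2\alpha-\beta=0$. Hence
$3\alpha=0$, a contradiction.

c) For $n>8$ we repeat an index of $A$. The new matrix is not liftable. If a minor
has two copies of an index among its rows, or among its columns, then exchanging
them turns a dominant monomial into a different one of the same value. Any other
minor inherits two distinct dominant monomials from a minor of $A$.
\end{proof}

\begin{remark}
The stars are the incidences of the M\"obius--Kantor configuration. If we take
$\theta^2$ for the stars on the diagonal and $\theta$ for the others, then $(5,7)$
and $(6,8)$ are the only CS pairs.
\end{remark}

\section{The graph of a normalized matrix}\label{sec:3}

\begin{defn}
\quad
\begin{enumerate}
\item[a)] $A$ is \textbf{normalized}, if all $a_{ij}\le1$ and there is a
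permutation $\sigma$ with $a_{i\sigma(i)}=1$ for all $i$.
\item[b)] If all $a_{ij}\le 1$, we call $i$ and $j$ \textbf{adjacent} when
$a_{ij}<1$. We allow $i=j$, and then call $i$ \textbf{looped}. The set of
neighbours of $i$ is denoted by $N(i)$.
\item[c)] A \textbf{class} is a maximal set $U$ of indices with the same set of
neighbours, denoted by $N(U)$. It is \textbf{big} if $|U|\ge3$.
\end{enumerate}
\end{defn}

Every CS pair is adjacent, and for indices without loops the converse holds.

Any $A$ can be rescaled to a normalized matrix. Indeed, duality for the assignment
problem gives $r_i,c_j>0$ with $a_{ij}\le r_ic_j$, and with equality along a
permutation $\sigma$. Put $s_i:=\sqrt{r_ic_i}$. Then $a_{ij}\le s_is_j$ by
symmetry, and $\prod_i a_{i\sigma(i)}=\prod_i s_is_{\sigma(i)}$. So we may rescale
by the $s_i^{-1}$. In a normalized matrix every class $U$ satisfies
\begin{equation}\label{eq:hall}
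|U|+|N(U)|\le n,
\end{equation}
because $\sigma(U)$ is disjoint from $N(U)$.

\begin{defn}
A graph, possibly with loops, is \textbf{admissible} if the following hold.
\begin{enumerate}
\item[(G1)] Two distinct vertices have at most one common neighbour.
\item[(G2)] No vertex has three looped neighbours.
\end{enumerate}
\end{defn}

A looped vertex counts as its own neighbour. So by (G1) two distinct looped
vertices are never adjacent.

\begin{lemma}\label{lem:adm}
If $A$ is normalized and satisfies \eqref{S}, then the graph induced on the
classes is admissible.
\end{lemma}

\begin{proof}
Suppose that $i,i'$ lie in different classes, that $j,j'$ do too, and that both
$i,i'$ are adjacent to both $j,j'$. After renaming there are indices $l,l',h,h'$
with
\[
a_{il}<1=a_{i'l},\qquad a_{il'}=1,\qquad a_{hj}<1=a_{hj'},\qquad a_{h'j}=1.
\]
The rows $i,i',h,h'$ are distinct, and so are the columns $l',l,j',j$. Matching
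them in this order is the only bijection with product $1$, contrary to \eqref{S}.
This proves (G1).

Suppose that looped indices $i,j,l$ from three classes have a common neighbour $w$.
By (G1) we have $a_{ij}=a_{jl}=a_{il}=a_{ww}=1$. Then $X_{ww}X_{ij}X_{jl}X_{il}$ is
the only monomial of value $1$ in the principal minor on $i,j,l,w$. This proves
(G2).
\end{proof}

The number seven enters through the next lemma.

\begin{lemma}\label{lem:stress}
Let $\rho_1,\dots,\rho_m\in\C^3$ be nonzero and pairwise independent, with
$m\le7$. Then the functions $b(x_i,x_j)$, $i\le j$, which vanish at $(\rho_i)$ have
linearly independent differentials there.
\end{lemma}

\begin{proof}
A dependence gives a symmetric matrix $\omega\ne0$, supported on orthogonal pairs,
with $\sum_j\omega_{ij}\rho_j=0$ for all $i$. Let $m'$ be the number of its nonzero
rows. Each of them has at least three nonzero entries. The supports of two rows
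share at most one index, since two independent vectors have only one common
orthogonal direction. Counting pairs of indices we get $3m'\le\binom{m'}2$. Hence
$m'=7$, and the supports are the lines of a Fano plane. The points $\C\rho_j$ and
the lines $\rho_i^\perp$ then embed the Fano plane in $\mathbb P^2(\C)$, which is
impossible.
\end{proof}

\begin{prop}\label{prop:rep}
For every admissible graph $H$ with at most seven vertices there are nonzero,
pairwise independent vectors $\rho_i\in\C^3$, such that $b(\rho_i,\rho_j)=0$ iff
$i$ and $j$ are adjacent.
\end{prop}

\begin{proof}
a) We first find a vertex with at most two neighbours. If there is none, the count
just made shows that the neighbourhoods are the lines of a Fano plane. The
adjacency matrix then has the simple eigenvalue $3$ and otherwise the eigenvalues
$\pm\sqrt2$. Its trace is an integer, so there are exactly three looped vertices.
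Any two of them have a common neighbour. These three neighbours are distinct by
(G2), and together with the loops they fill the neighbourhoods of the looped
vertices. The seventh vertex must therefore be adjacent to all three of them. It
then shares two neighbours with a looped vertex, contrary to (G1).

b) Let $v$ have at most two neighbours. By induction we have vectors for $H-v$. We
choose $\rho_v$, proportional to none of them, which satisfies the orthogonality
relations demanded by the edges at $v$. If $v$ has at most one neighbour, there are
infinitely many possible directions. If $v$ has two neighbours $i,j\ne v$, we take
$\rho_i\times\rho_j$, which is a new direction by (G1). If the neighbours are $v$
and $i$, then $i$ is not looped. So $\rho_i^\perp$ contains two isotropic
directions, and by (G2) one of them is new.

There may now be unwanted orthogonal pairs. By Lemma~\ref{lem:stress} and the
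implicit function theorem, a small deformation removes them and keeps the wanted
ones.
\end{proof}

\section{Gauges: Definition and a lifting theorem}\label{sec:4}

\begin{convention}\label{conv}
In this section $A$ is symmetric of size at most seven, with entries in $[0,1]$.
Zero entries are allowed, and \eqref{S} is not assumed. The indices are partitioned
into \textbf{cells} of one or two elements, each contained in a class, and the
graph $H$ induced on the cells is admissible. Cells with two elements are called
\textbf{doublets}.
\end{convention}

For a doublet $V=\{v,v'\}$ and $w\in N(V)$ we put
\[
D_V(w):=\langle a_{vw},a_{v'w}\rangle,\qquad m_V(w):=\max(a_{vw},a_{v'w}),
\]
and we call $w$ \textbf{tangible for} $V$ if $a_{vw}\ne a_{v'w}$. For adjacent
doublets $U=\{u,u'\}$ and $V$ we put
\[
E(U,V):=\begin{cases}
\langle a_{uv},a_{u'v},a_{uv'},a_{u'v'}\rangle&\text{if } U\ne V,\\
\langle a_{vv},a_{vv'},a_{v'v'}\rangle&\text{if } U=V.
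\end{cases}
\]
The maximum of this set is denoted by $M$ when $U$ and $V$ are understood. For
$U=V$ we always take $u=v$ and $u'=v'$.

The two vectors of a doublet will be close to each other. The following data
prescribe the size and the direction of their difference.

\begin{defn}
A \textbf{gauge} assigns to each doublet $V$ a number $\delta_V\in(0,1)$ and a set
$\pi(V)$, which is empty or a cell adjacent to $V$, such that the following hold.
\begin{enumerate}
\item[(C1)] If $w\in N(V)\setminus\pi(V)$, then $\delta_V\in D_V(w)$. If
$w\in\pi(V)$, then $D_V(w)$ meets $[0,\delta_V)$.
\item[(C2)] If $U,V$ are adjacent doublets, possibly equal, then
$\delta_U\delta_V\in E(U,V)$.
\end{enumerate}
We say that $V$ \textbf{points to} $\pi(V)$.
\end{defn}

\begin{remark}\label{rem:C2}
If $E(U,V)$ is ghost and $V$ does not point to $U$, then \textup{(C2)} for $U,V$
follows from \textup{(C1)}, since $\delta_U\delta_V<\delta_V\le M$.
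\end{remark}

\begin{lemma}\label{lem:target}
Assume that $E(U,V)$ is ghost.
\begin{enumerate}
\item[a)] One of the sets $D_U(v)$, $D_U(v')$ contains the other.
\item[b)] Let $\alpha\in D_U(v)\cap D_U(v')$ and $\beta\in D_V(u)\cap D_V(u')$, with
$\alpha=\beta$ if $U=V$. There is a matrix $(y_{ij})$ on $U\times V$, symmetric if
$U=V$, with $|y_{ij}|=a_{ij}$ and
\[
y_{uv}-y_{u'v}-y_{uv'}+y_{u'v'}=0,\qquad
|y_{u'v}-y_{uv}|=\alpha,\qquad |y_{uv'}-y_{uv}|=\beta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
a): Either one of the sets is $[0,M]$, or both are $\{M\}$.

b): If all entries equal $M$, we choose the two differences first, equal if $U=V$,
and then a general $y_{uv}$. If $U\ne V$ and the entries $M$ fill exactly one row,
then $\alpha=M$. We choose the other row with a difference of absolute value
$\beta$, and add a constant of absolute value $M$ to obtain the first. Columns are
treated in the same way. In all other cases some row and some column consist of $M$
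and a smaller entry. Then $\alpha=\beta=M$, and any solution of the linear equation
with the right absolute values will do. One exists since $0\in E(U,V)$.
\end{proof}

\begin{thm}\label{thm:gauge}
Assume that $A$ has a gauge. Then $A$ has a lift $(x_i)$ in $\cO^3$ with the
following properties.
\begin{enumerate}
\item[i)] For $i$ in a cell $U$ we have $\bar x_i=\rho_U$, where the $\rho_U$
represent $H$ as in Proposition~\ref{prop:rep}.
\item[ii)] For each doublet $V$ we have $x_{v'}=x_v+\tau_Vz_V$, where
$|\tau_V|=\delta_V$, $z_V\in\cO^3$, and $\eta_V:=\bar z_V\notin\C\rho_V$. For $U$
adjacent to $V$ we have $b(\eta_V,\rho_U)=0$ iff $U=\pi(V)$.
\end{enumerate}
\end{thm}

\begin{proof}
We fix the $\rho_U$ and the $\tau_V$. Our unknowns are a vector $x_U$ for each cell,
which serves as the vector of its first index, and a vector $z_V$ for each doublet.
If $\bar x_U=\rho_U$ for all $U$, then \eqref{eq:lift} holds for all nonadjacent
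pairs.

a) \emph{Target values.} Let $U,V$ be adjacent cells. We consider the block of
products $b(x_i,x_j)$ with $i\in U$, $j\in V$, where for $U=V$ symmetric positions
count once. If both cells are doublets, then
\begin{equation}\label{eq:second}
b(x_u,x_v)-b(x_{u'},x_v)-b(x_u,x_{v'})+b(x_{u'},x_{v'})=\tau_U\tau_V\,b(z_U,z_V).
\end{equation}
In this case we declare one product with $a_{ij}=M$ to be \emph{dependent}. All
other products are \emph{free}. The free products of a block can be listed as $p$,
$p+d_U$, $p+d_V$, with one difference for each doublet in the set $\{U,V\}$. Here
$d_U=\pm\tau_U\,b(z_U,y)$, where $y$ is a vector of the cell $V$ or, for $U=V$,
possibly the sum of both; and likewise for $d_V$.

We choose target values $p^0,d_U^0,d_V^0\in K$ with three properties.
\begin{enumerate}
\item[1)] They give the free products the absolute values prescribed by $A$.
\item[2)] $|d_U^0|<\delta_U$ if $U$ points to $V$, and $|d_U^0|=\delta_U$ otherwise;
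likewise for $d_V^0$.
\item[3)] If $U,V$ are doublets and $\delta_U\delta_V<M$, then \eqref{eq:second},
with its right side replaced by $0$, gives the dependent product the absolute
value~$M$.
\end{enumerate}
If $U,V$ are not both doublets, this is possible by (C1). If they are and
$\delta_U\delta_V<M$, then $E(U,V)$ is ghost by (C2), and we use (C1) and
Lemma~\ref{lem:target}. There remain the blocks with $\delta_U\delta_V=M$, which we
call \emph{critical}. For these $M<\delta_U,\delta_V$. So $U$ and $V$ point to each
other by (C1), and 1) implies 2). Their targets will be fixed in step~d).

b) \emph{The equations.} If every doublet among $U,V$ points to the other cell, we
put $\lambda:=1$. Otherwise we select one which does not, say $U$, and put
$\lambda:=d_U/d_U^0$. We impose the equation $p=\lambda p^0$. For each doublet in
$\{U,V\}$ which has not been selected, say $V$, we also impose
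$d_V/\tau_V=\lambda d_V^0/\tau_V$.

By 2) these are polynomial equations over $\cO$. Modulo $\fm$, and up to nonzero
factors, they read
\begin{align}
b(x_U,x_V)&=0&&\text{for each edge $UV$ of $H$},\label{eq:r1}\\
b(z_V,x_{\pi(V)})&=0&&\text{for each doublet with $\pi(V)\ne\emptyset$},\label{eq:r2}\\
b(z_V,x_U)&=c_{UV}\,b(z_U,x_V)&&\text{with } c_{UV}\in\C^*.\label{eq:r3}
\end{align}
There is one equation \eqref{eq:r3} for each edge between two distinct doublets,
neither of which points to the other.

c) \emph{A smooth solution modulo $\fm$.} There are at most three doublets, so the
edges in \eqref{eq:r3} form a forest or a triangle. In a forest, we order the
doublets so that each is joined to at most one earlier doublet. In a triangle, (G1)
shows that no doublet is looped and that the seventh index is adjacent to at most
one of them. We then put last a doublet $V$ which has no neighbours outside the
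triangle; it has $\pi(V)=\emptyset$.

We regard \eqref{eq:r3} as an equation for the later doublet, and put $x_U=\rho_U$.
Each $z_V$ is then subject to at most two linear equations, with independent
coefficient vectors. The neighbours $\rho_U$ of $\rho_V$ define nonzero, pairwise
independent linear forms on the plane $\C^3/\C\rho_V$. So we can choose $\eta_V$ as
in ii), and then scale it to satisfy its equation \eqref{eq:r3}, if it has one. For
the last doublet of a triangle we solve its two equations, and ii) follows because
both right sides are nonzero.

The equations \eqref{eq:r1} involve only the $x_U$, and have independent
differentials by Lemma~\ref{lem:stress}. The Jacobian of the other equations with
respect to the $z_V$ is block triangular, with blocks of full row rank. By Hensel's
lemma, $(\rho_U,\eta_V)$ lifts to an exact solution of the equations in b).

d) \emph{The absolute values.} At this solution each $\lambda$ is a unit, and the
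free products are $\lambda$ times their targets. So they have the right absolute
values. In a block which is not critical, the right side of \eqref{eq:second} has
absolute value less than $M$, and the dependent product is right by 3).

In a critical block $\rho_U$ and $\eta_U$ span $\rho_V^\perp$, while
$\eta_V\perp\rho_U$ and $\eta_V\notin\C\rho_V$. Hence $b(\eta_U,\eta_V)\ne0$. So the
right side of \eqref{eq:second} has absolute value $M$, and its leading coefficient
does not depend on the targets of the critical blocks. Choosing these targets
general, we give the dependent product the absolute value~$M$.
\end{proof}

\begin{remark}\label{rem:adjust}
Let $\{i\}$ be a cell. Call an entry $a_{ij}<1$ \textbf{adjustable}, if $\{j\}$ is a
cell, or if $j$ lies in a doublet $\{j,j'\}$ which points to $\{i\}$ and has
$a_{ij'}=0$. In these blocks $\lambda=1$, and the targets do not occur in
\eqref{eq:r1}--\eqref{eq:r3}. Thus the products belonging to adjustable entries can
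be prescribed at will, subject to their absolute values, without changing the
$\rho_U$, $\eta_V$, $\tau_V$.
\end{remark}

\section{Matrices with small classes}\label{sec:5}

From now on \emph{$A$ is normalized, has positive entries and size $n\le7$, and
satisfies \eqref{S}}. We use the notation of \S\ref{sec:4} for all classes with two
elements. Two kinds of minors suffice to construct a gauge.

\begin{lemma}\label{lem:M1}
Let $V$ be a class with two elements and let $w_1,w_2,w_3\in N(V)$. If $w_1$ is
tangible for $V$, and $w_2,w_3$ lie in different classes, then
\[
m_V(w_1)\le\max\big(m_V(w_2),m_V(w_3)\big).
\]
\end{lemma}

\begin{proof}
Suppose not, and say $a_{vw_1}>a_{v'w_1}$. After exchanging $w_2,w_3$ if necessary,
there are $h,h',l$ with $a_{hw_2}<1=a_{hw_3}$, $a_{h'w_2}=1$ and $l\notin N(V)$. Take
the rows $v,v',h,h'$ and the columns $w_1,l,w_3,w_2$. Every bijection sends $v$ or
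$v'$ to some $w_i$, so its product is at most $a_{vw_1}$. Equality holds only for the
matching in the order given. This contradicts~\eqref{S}.
\end{proof}

\begin{lemma}\label{lem:M2}
Let $U,V$ be adjacent classes with two elements. Let $w\in N(U)\setminus V$ and
$z\in N(V)\setminus U$, with $w=z$ if $U=V$. Then there are $\alpha\in D_U(w)$ and
$\beta\in D_V(z)$, with $\alpha=\beta$ if $U=V$, such that $\alpha\beta\in E(U,V)$.
\end{lemma}

\begin{proof}
By (G1) we have $a_{zw}=1$. Choose $h\notin N(V)$ and $l\notin N(U)$, equal if $U=V$.
Consider the rows $u,u',z,h$ and the columns $v,v',w,l$.

A bijection which uses a position in $U\times V$ has product at most $M$. Equality
holds for exactly one bijection for each position with entry $M$. The other four
bijections have the products $a_{iw}a_{zj}$ with $i\in U$, $j\in V$. Their maximum is
$M':=m_U(w)m_V(z)$. If $U=V$, the bijections belonging to the two off-diagonal
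positions are inverse to each other, and give the same monomial.

Therefore \eqref{S} tells us that $E(U,V)$ is ghost if $M>M'$, and that $D_U(w)$ or
$D_V(z)$ is ghost if $M<M'$. In all cases we can achieve $\alpha\beta=\min(M,M')$.
\end{proof}

With a view to \S\ref{sec:6}, we allow one big class in the next statement.

\begin{prop}\label{prop:gauge}
Assume that there is at most one big class $B$. The other classes can be divided
into cells, which together with $B$ form an admissible graph, and the doublets can be
given data $\delta_V,\pi(V)$ satisfying \textup{(C1)} and \textup{(C2)}, with the
following modification. We allow $\pi(V)=B$, and in this case we only require for
$w\in B$ that $D_V(w)$ meets $[0,\delta_V]$.
\end{prop}

\begin{proof}
With one exception, described in Case II, the cells are the classes. We call a class
$V$ with two elements \textbf{bound}, if $E(U,V)$ is tangible for some adjacent class
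$U$ with two elements.

\smallskip
\emph{Case I: $E(V,V)$ is tangible.} We put $\delta_V:=\sqrt M$ and $\pi(V):=V$. By
Lemma~\ref{lem:M2}, $\delta_V\in D_V(w)$ for all $w\in N(V)\setminus V$. Since
$M<\delta_V$, this gives (C1). No other $E(U,V)$ is tangible, since $D_V(u)$ and
$D_V(u')$ would then be disjoint.

\smallskip
\emph{Case II: $E(U,V)$ is tangible, with $U\ne V$.} Say $a_{uv}=M$. Then $u$ is
tangible for $V$, and $m_V(u')<M=m_V(u)$. Let $w,w'\in N(V)\setminus U$.
Lemma~\ref{lem:M1}, applied to $u,u',w$, gives $m_V(w)\ge M$. If $w$ is tangible, the
same lemma applied to $w,u',w'$ gives $m_V(w)\le m_V(w')$.

Thus, if $N(V)\ne U$, there is some $w_V\in N(V)\setminus U$ with
\[
D_V(w_V)\subset D_V(w)\qquad\text{for all } w\in N(V)\setminus U.
\]
Namely, we take a tangible index if there is one, and otherwise one with minimal
$m_V$. As in Case I it follows that $E(U,V)$ is the only tangible set involving $V$.
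The same holds with $U$ and $V$ exchanged.

We put $\pi(U):=V$ and $\pi(V):=U$, and choose numbers with $\delta_U\delta_V=M$ as
follows. If $w_U$ and $w_V$ both exist, we take $\delta_U\in D_U(w_U)$ and
$\delta_V\in D_V(w_V)$ by Lemma~\ref{lem:M2}. If neither exists, we take $\sqrt M$ for
both. If only $w_V$ exists, say, we take $\delta_V:=m_V(w_V)\ge M$. When both numbers
are less than $1$, both exceed $M$, and (C1) holds.

The exception is that $N(U)=V$ and $\delta_V=M$. Then we split $U$ into two cells and
put $\pi(V):=\{u'\}$. Again (C1) holds. The graph stays admissible, since the two new
vertices have no loop and only one neighbour.

\smallskip
\emph{Case III: $V$ is not bound.} If no index is tangible for $V$, we put
$\pi(V):=\emptyset$ and choose $\delta_V$ smaller than all $m_V(w)$. Otherwise we put
\begin{equation}\label{eq:mu}
\delta_V:=\max\{m_V(w)\mid w \text{ is tangible for } V\}.
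\end{equation}
Then $\delta_V\in D_V(w)$ whenever $m_V(w)\ge\delta_V$. By Lemma~\ref{lem:M1} the
neighbours with $m_V(w)<\delta_V$ lie in a single class. We take this class for
$\pi(V)$, or the empty set if there are no such neighbours. Condition (C1) can fail
only at a tangible $w\in\pi(V)$ with $m_V(w)=\delta_V$. Then $\pi(V)$ has a second
element, with smaller $m_V$. If it had no third, $E(\pi(V),V)$ would be tangible. So
$\pi(V)=B$, and the modified condition holds.

\smallskip
It remains to check (C2) when $E(U,V)$ is ghost. By Remark~\ref{rem:C2} we may assume
that $U$ and $V$ point to each other. Then both belong to Case III and are given by
\eqref{eq:mu}. By (C1) the maximum for $V$ is attained outside $U$, and that for $U$
outside $V$. Now Lemma~\ref{lem:M2} gives $\delta_U\delta_V\in E(U,V)$.
\end{proof}

Together with Theorem~\ref{thm:gauge} we obtain

\begin{cor}\label{cor:small}
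If there is no big class, then $A$ is liftable.
\end{cor}

\section{Matrices with big classes}\label{sec:6}

We keep the assumptions of \S\ref{sec:5}. A looped big class can be split off along
an excessive pair.

\begin{prop}\label{prop:loop}
Assume that there is a looped big class $B$, and that all proper principal
submatrices of $A$ are liftable. Then $A$ is liftable.
\end{prop}

\begin{proof}
Put $C:=N(B)\setminus B$, and let $R$ be the complement of $B\cup C$. By
\eqref{eq:hall} we have $|C|\le1$ and $|R|\ge3$. By (G1), $a_{cc}=1$ for $c\in C$.
Rescale $B$ by $s^{-1}$ and $R$ by $s$, with $s<1$ close to $1$. Now the entries on
$B\times(B\cup C)$ and on $R\times(R\cup C)$ are $<1$, and those on $B\times R$ are~$1$.

Fix $u\in B$ and $r\in R$, and take a lift on $B\cup C\cup\{r\}$. If $C=\{c\}$, we may
assume that $e:=x_c$ has $b(e,e)=1$. Otherwise we choose $e$ with $b(e,e)=1$ orthogonal
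to the nondegenerate plane $Kx_u+Kx_r$. The projections of $x_u,x_r$ to $e^\perp$ have
a Gram matrix with diagonal in $\fm$ and a unit off the diagonal. By Hensel's lemma
their $\cO$-span has a basis $f,g$ of isotropic vectors with $b(f,g)=1$, which reduce to
multiples of these projections. For each $i\in B$ the given absolute values force
\[
x_i\in\cO^*f+\fm e+\fm g .
\]
Here the coefficient of $e$ is controlled by $a_{ic}<1$ if $C=\{c\}$, and by $a_{ii}<1$
otherwise.

In the same way we obtain a lift on $R\cup C\cup\{u\}$ which, after an isometry, has the
same vector $e$ and satisfies $x_j\in\fm f+\fm e+\cO^*g$ for $j\in R$. Take the vectors
for $B\cup C$ from the first lift and those for $R$ from the second. All products on
$B\times R$ are units, as required.
\end{proof}

For the remaining cases we use a lift which need not be symmetric.

\begin{thm}[\cite{CJR}]\label{thm:CJR}
Consider a matrix with positive entries and at most five columns. If in each
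$4\times4$ submatrix at least two bijections have maximal product, then the matrix is
the entrywise absolute value of a matrix over $K$ of rank at most~$3$.
\end{thm}

Let $B$ be a big class without loop, and let $F$ be its complement, so that $|F|\le4$.
We apply Theorem~\ref{thm:CJR} to all rows of $A$, the columns in $F$, and one column in
$B$. The rows of the resulting matrix span a free $\cO$-module of rank at most $3$. Hence
there are $P_i,L_j\in\cO^3$ with
\begin{equation}\label{eq:PL}
|b(P_i,L_j)|=a_{ij}
\end{equation}
for these rows and columns. After a small perturbation, any three of the $L_j$ are
independent. Every class occurs among the rows and among the columns. Therefore
\emph{all $\bar P_i$ are nonzero, those from different classes are not proportional, and
the same holds for the $\bar L_j$}.

\begin{prop}\label{prop:two}
If there are two big classes $B,B'$ without loops, then $A$ is liftable.
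\end{prop}

\begin{proof}
There is at most one further index $z$. Let $\mathcal S$ be the affine space of complex
symmetric $3\times3$ matrices $\bar S$ with $\bar S\bar P_z=\bar L_z$. (There is no
condition if $z$ does not exist.) In a basis starting with $\bar P_z$, this prescribes a
nonzero first row and column, and leaves the rest free. So a general $\bar S\in\mathcal S$
is invertible. It also satisfies $\bar P_i^t\bar S\bar P_{i'}\ne0$ for all $i,i'\in B$,
since these vectors are not proportional to $\bar P_z$. Inversion exchanges the roles of
$\bar P_z$ and $\bar L_z$. Hence a general $\bar S$ also satisfies
$\bar L_j^t\bar S^{-1}\bar L_{j'}\ne0$ for all $j,j'\in B'$.

Lift $\bar S$ to a symmetric matrix $S$ over $\cO$ with $SP_z=L_z$. With respect to the
form $x^tSy$, which is isometric to $b$, the vectors $P_i$ $(i\in B\cup\{z\})$ and
$S^{-1}L_j$ $(j\in B')$ are a lift of $A$.
\end{proof}

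\begin{prop}\label{prop:one}
If there is exactly one big class $B$, and it has no loop, then $A$ is liftable.
\end{prop}

\begin{proof}
Put $W:=N(B)\subset F$. We start from the cells and data constructed in the proof of
Proposition~\ref{prop:gauge}; no class in $W$ was split there. We replace $B$ by a single
new index $0$, with $a_{00}:=1$ and $a_{0j}:=1$ for $j\in F\setminus W$, and with entries
$a_{0w}\in[0,1)$ for $w\in W$ to be specified. This gives a matrix $A^0$ as in
Convention~\ref{conv}. A doublet which points to $B$ now points to $\{0\}$. We will lift
$A^0$ by Theorem~\ref{thm:gauge}, and then add the vectors for $B$ one at a time.

\smallskip
\emph{Case I: $W$ contains at most one class.} If $|W|\le1$, we take $a_{0w}:=0$ for
$w\in W$. For $u\in B$ we then choose $x_u$ with $\bar x_u=\rho_0$ and
$|b(x_u,x_w)|=a_{uw}$.

Now let $W$ be a doublet $V$. We put $a_{0v}:=0$. We put $a_{0v'}:=0$ if $V$ points to
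$B$, and $a_{0v'}:=\delta_V$ otherwise. Then $A^0$ has a gauge, and we lift it. For
$u\in B$ we choose $y,y'$ with $|y|=a_{uv}$, $|y'|=a_{uv'}$ and $|y'-y|\le\delta_V$, where
equality holds unless $V$ points to $B$. Consider the equations
\[
b(x_u,x_v)=y,\qquad b(x_u,z_V)=(y'-y)/\tau_V .
\]
Every solution modulo $\fm$ lifts to $\cO^3$. If $|y'-y|<\delta_V$, then $\rho_0$ is such a
solution, and we take it. Otherwise the solutions modulo $\fm$ form an affine line which
spans $\rho_V^\perp$, and we take a general point on it. This point is not isotropic, and
is not orthogonal to $\rho_0$, to any $\bar x_j$ with $j\in F\setminus V$, or to the
residues already chosen for $B$. So we obtain a lift of $A$.

\smallskip
\emph{Case II: $W$ contains at least two classes.} We use \eqref{eq:PL}. The $\bar P_u$
with $u\in B$ are orthogonal to two independent vectors, so they are all proportional to one
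vector $\bar P$.

a) \emph{Matching the data with the $L_w$.} Let $V\subset W$ be a doublet. If $\bar L_v$ and
$\bar L_{v'}$ are independent, then $N(V)=B$. In this case we split $V$ into two cells, and
the graph stays admissible. Otherwise, after multiplying $L_{v'}$ by a unit, we have
\begin{equation}\label{eq:Lv}
L_{v'}=L_v+tZ,\qquad 0<|t|<1,\quad Z\in\cO^3,\quad \bar Z\notin\C\bar L_v .
\end{equation}
For $i\in N(V)$ we have $|t\,b(P_i,Z)|\in D_V(i)$, and $b(\bar P_i,\bar Z)$ vanishes for the
indices of at most one class in $N(V)$. We claim that we can arrange
\begin{equation}\label{eq:match}
|t|=\delta_V,\qquad\text{and}\qquad b(\bar P,\bar Z)=0\iff\pi(V)=B,
\end{equation}
while keeping \eqref{eq:PL} on $B\times W$, condition (C1) at the indices in $F$, and (C2).
We treat each doublet using the original vectors; from the end of this step on, only the
rows in $B$ are used.

Suppose first that $V$ is not bound and $b(\bar P,\bar Z)=0$. Then we redefine
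$\delta_V:=|t|$ and $\pi(V):=B$. We have $|t|\in D_V(i)$ for $i\in N(V)\setminus B$, and (C2)
persists by Remark~\ref{rem:C2}.

In all other cases we keep the data. We show that $\pi(V)\ne B$, and that \eqref{eq:match}
holds if some $u\in B$ is tangible for $V$.
\begin{itemize}
\item Let $V$ be not bound, with $b(\bar P,\bar Z)\ne0$. Then $m_V(w)\le|t|\le m_V(u)$ for
all tangible $w$ and all $u\in B$. Both statements follow from Case III of
Proposition~\ref{prop:gauge}.
\item Let $V$ be bound, with $E(U,V)=\{M\}$. By construction $\pi(V)\ne B$, and a tangible
$u\in B$ has $m_V(u)=\delta_V\ge M$. If $b(\bar P,\bar Z)$ were zero, this $u$ would give
$|t|>M$, whereas a tangible index in $U$ with $m_V=M$ would give $|t|=M$. So
$b(\bar P,\bar Z)\ne0$, and $|t|=\delta_V$.
\end{itemize}
If no $u\in B$ is tangible, then $a_{uv}=a_{uv'}\ge\delta_V$ for all $u\in B$. We then
redefine $L_{v'}$ by \eqref{eq:Lv}, with $|t|=\delta_V$ and $\bar Z$ general. This proves the
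claim.

b) \emph{The new row.} We number $W=\{1,\dots,k\}$, where $2\le k\le4$, so that every doublet
in $W$ is $\{1,3\}$ or $\{2,4\}$. Choose $L_\infty\in\cO^3$ with general reduction, and write
$[ijl]:=\det(L_i,L_j,L_l)$. Then
\begin{equation}\label{eq:slopes}
|[ij\infty]|=\begin{cases}
\delta_V&\text{if $\{i,j\}$ is a doublet $V$},\\
1&\text{if $i,j$ lie in different cells}.
\end{cases}
\end{equation}
If $k=4$, let $p_j$ be the absolute value of the bracket on $W\setminus\{j\}$. All $p_j$ are
less than $1$. Exchanging $1,3$ or $2,4$ if necessary, we assume that $p_3\le p_1$ and
$p_4\le p_2$. Put $s:=|[13\infty]|$ and $s':=|[24\infty]|$. The Pl\"ucker relations
\begin{equation}\label{eq:pl2}
\begin{aligned}
{}[12\infty][134]&=\pm[123][14\infty]\pm[124][13\infty],\\
[12\infty][234]&=\pm[124][23\infty]\pm[123][24\infty]
\end{aligned}
\end{equation}
then give
\begin{equation}\label{eq:p}
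p_2=\max(p_4,\,sp_3),\qquad p_1=\max(p_3,\,s'p_4),
\end{equation}
since a cancellation would yield $p_2<p_4$ or $p_1<p_3$.

We define $a_{01}:=a_{02}:=0$, and $a_{0j}:=|[12j]|$ for $3\le j\le k$. The vector
$L_1\times L_2$ reduces to a nonzero multiple of $\bar P$. So \eqref{eq:Lv} and
\eqref{eq:match} give (C1) at the index~$0$. Thus $A^0$ has a gauge, and we take a lift $(x_i)$
as in Theorem~\ref{thm:gauge}.

c) \emph{Comparing the brackets.} Choose $x_\infty\in\cO^3$ with general reduction. We claim
that, for a suitable lift, all brackets of $x_1,\dots,x_k,x_\infty$ have the same absolute
values as those of $L_1,\dots,L_k,L_\infty$.

Equation \eqref{eq:slopes} holds for the $x_i$ by Theorem~\ref{thm:gauge}. Moreover
$x_1\times x_2$ is a unit multiple of $x_0$, whence $|\det(x_1,x_2,x_j)|=a_{0j}$. By
\eqref{eq:p} it remains, for $k=4$, to avoid cancellation in the relations \eqref{eq:pl2} for
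the $x_i$.

A cancellation in the first relation requires $p_4=sp_3$, and then $a_{03}=p_4<s$. So if
$\{1,3\}$ is a doublet, it points to $\{0\}$. In any case $a_{03}$ is adjustable. Likewise a
cancellation in the second relation is possible only if $a_{04}$ is adjustable. The leading
coefficient of each bracket on the right of \eqref{eq:pl2} is either a fixed nonzero multiple of
that of an adjustable product, or is determined by the $\rho_U$, $\eta_V$, $\tau_V$ and
$\bar x_\infty$. By Remark~\ref{rem:adjust} we may take the adjustable products general, and
the claim follows.

d) \emph{Adding the class $B$.} The tropicalization of a linear space depends only on the
absolute values of its Pl\"ucker coordinates (\cite{SS}, \cite[Chapter 4]{MS}). By c), for each
$u\in B$ there is therefore a vector $x_u\in K^3$ with
\[
|b(x_u,x_w)|=|b(P_u,L_w)|=a_{uw}\quad(w\in W),\qquad
|b(x_u,x_\infty)|=|b(P_u,L_\infty)|=1 .
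\]
Since $x_1,x_2,x_\infty$ is a basis of $\cO^3$, we have $x_u\in\cO^3$, and $\bar x_u$ is a
nonzero multiple of $\rho_0$. Hence all products on $B\times B$ and on $B\times(F\setminus W)$
are units. The $x_i$ with $i\in B\cup F$ are a lift of $A$.
\end{proof}

We can now prove the theorem stated in the introduction.

\begin{thm}\label{thm:main}
The $4\times4$ minors of a symmetric $n\times n$ matrix are a tropical basis iff $n\le7$.
\end{thm}

\begin{proof}
For $n\ge8$ see Theorem~\ref{thm:eight}. Let $n\le7$, and let $A$ satisfy \eqref{S}. We may
assume that $A$ is normalized and, by induction on $n$, that its proper principal submatrices are
liftable. There are at most two big classes. If one of them is looped, we apply
Proposition~\ref{prop:loop}. Otherwise we apply Corollary~\ref{cor:small},
Proposition~\ref{prop:one} or Proposition~\ref{prop:two}, according as their number is $0$, $1$
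or~$2$.
\end{proof}

The statement for $r\times r$ minors follows by combining this with \cite[Theorem~1]{Z1}.

\end{document}
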